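\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\title[Steady Ricci solitons with linear curvature decay]{A short proof of rotational symmetry for steady Ricci solitons with linear curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53E20; Secondary: 53C25}
\keywords{Ricci flow, steady Ricci soliton, Bryant soliton, rotational symmetry}

\begin{abstract}
We give a short proof of the theorem of Deng and Zhu on the rotational symmetry of $\kappa$-noncollapsed steady Ricci solitons with nonnegative curvature operator and linear curvature decay. The proof covers all dimensions and does not use Brendle's uniqueness theorems.
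\end{abstract}

\maketitle

\section{Introduction}

Steady Ricci solitons model slowly forming singularities of Ricci flow, and one would like to know which assumptions single out Bryant's rotationally symmetric example. In dimension three, Brendle \cite{Br1} showed that $\kappa$-noncollapsing is enough, as Perelman had predicted \cite{Pe}. For $n\ge4$ he reached the same conclusion when the soliton has positive sectional curvature and is asymptotic to a round cylinder \cite{Br2}. Deng and Zhu \cite{DZ1} derived the cylindrical asymptotics from a decay condition, and so obtained the following result.

\begin{theo}\label{main}
Let $(M^n,g,f)$ be a complete noncompact steady gradient Ricci soliton which is $\kappa$-noncollapsed and has nonnegative curvature operator. Suppose that its scalar curvature satisfies
\begin{align}\label{decay}
R(x)\le \frac{C}{\rho(x)},
\end{align}
where $\rho$ is the distance to a fixed point. Then $(M,g)$ is rotationally symmetric.
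\end{theo}

Here $M$ is connected and $\Ric={\rm Hess}\,f$. Noncollapsing means that ${\rm vol}\,B(x,s)\ge\kappa s^n$ whenever $|\Rm|\le s^{-2}$ on $B(x,s)$.

The asymptotic analysis of \cite{DZ1} was developed further in \cite{DZ2,CZ}. Brendle's method, which rests on a blow-down analysis of two linear systems, was extended in \cite{ZZ,La}. Recently Chan and Lai \cite{CL} removed the curvature assumption from \cite{Br2}, using the positive mass theorem and the exponential asymptotics of Bamler and Lai \cite{BL}. In this paper we prove Theorem \ref{main} without appealing to any of these results. The proof is organized around one tensor.

\begin{defi}\label{def-E}
Let $X=\nabla f$. Where $X\neq0$, we define functions $a,b$ and a symmetric tensor $E$ by
\begin{align}\label{split}
\Ric=a\,g+b\,X\otimes X+E,\qquad {\rm tr}\,E=E(X,X)=0.
\end{align}
\end{defi}

The tensor $E$ vanishes on the Bryant soliton. It carries the same information as the $D$-tensor of Cao and Chen \cite{CC}. We will deduce Theorem \ref{main} from

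\begin{theo}\label{asym}
Let $(M^n,g,f)$ be a non-flat soliton as in Theorem \ref{main}, with $n\ge3$, scaled so that $R+|X|^2=1$. Then $f\to\infty$ at infinity, and the following hold.

(i) Let $p_i\to\infty$ and $r_i=f(p_i)$. Along a subsequence, $(M,r_i^{-1}g,p_i)$ converges smoothly to $(\mathbb R\times\mathbb S^{n-1},dz^2+2(n-2)g_{\mathbb S^{n-1}(1)})$, in such a way that $\sqrt{r_i}X\to\partial_z$ and $\{f=r_i\}\to\{0\}\times\mathbb S^{n-1}$.

(ii) $|\nabla^kE|=O(f^{-\alpha})$ at infinity, for every $k\ge0$ and every $\alpha>0$.
\end{theo}

Part (i) is what Deng and Zhu proved. We keep their use of Perelman's distance estimate, of a parallel limit of $X$, and of Ni's theorem \cite{Ni}. We rescale by $f$ as in \cite{DZ2,CZ}, so no lower bound for $R$ is needed in advance. The simplification is to apply the distance estimate to $M$ and to its universal cover, instead of to the intrinsic metrics of the level sets. This one estimate gives both the compactness of the limiting cross-section and the positivity of the Ricci curvature.

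Part (ii) is the main point. Brendle \cite[Section 2]{Br2} showed by a maximum principle that $(n-1)\Ric-Rg+R\,df\otimes df=O(f^{-3/2})$. We observe that the corresponding differential inequality for $E$ has no inhomogeneous term, so that it gives decay of every order in a single step. We then follow Brendle's scheme \cite{Br1,Br2} of correcting approximate Killing fields and comparing the resulting Lie derivatives of $g$ with $\Ric$. Because of (ii), this takes only two applications of the maximum principle. The blow-down arguments and the spectral analysis of the two linear systems on the cylinder are no longer needed.

Section 2 lists the results that we quote, and Section 3 contains the distance estimate. The two parts of Theorem \ref{asym} are proved in Sections 4 and 5, and Theorem \ref{main} in Section 6.

\section{Standard results}

We identify vectors with $1$-forms, and our sign convention makes $R_{ijij}$ a sectional curvature. Put $\Delta_f=\Delta+\nabla_X$ and $\Rm(h)_{ij}=R_{ikjl}h_{kl}$. On a steady soliton $R+|X|^2$ is constant. For a non-flat soliton with $\Rm\ge0$ the constant is positive, and we scale it to be $1$. The usual identities then read
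\begin{gather}
\nabla X=\Ric,\qquad \nabla R=-2\Ric(X),\qquad \Delta_ff=1,\qquad\Delta_fX=0,\label{id1}\\
R_{ikjl}X_l=\nabla_iR_{kj}-\nabla_kR_{ij}.\label{id2}
\end{gather}
For any vector field $V$, commuting derivatives gives
$$\Delta_f\nabla_iV_j=\nabla_i\Delta_fV_j-2R_{ikjl}\nabla_kV_l+(\nabla_kR_{kijl}+X_kR_{kijl})V_l.$$
The last bracket vanishes by (\ref{id2}) and the Bianchi identity. Hence, as in \cite{Br1},
\begin{align}\label{lich}
\Delta_fV=0,\quad h=\Lie_Vg\qquad\Longrightarrow\qquad\Delta_fh=-2\Rm(h).
\end{align}
The case $V=X$ is
\begin{align}\label{ric-eq}
\Delta_f\Ric=-2\Rm(\Ric),\qquad\Delta_fR=-2|\Ric|^2.
\end{align}
If $\phi_t$ denotes the flow of $-X$, then $g(t)=\phi_t^*g$ is a Ricci flow.

We use the following four facts about complete Ricci flows with bounded curvature.

\begin{enumerate}
\item[(A)] (Perelman \cite[Lemma 8.3(b)]{Pe}.) If at some time $\Ric\le(n-1)K$ on the balls of radius $\ell$ about $x$ and $y$, then at that time $-\frac{d}{dt}d_t(x,y)\le2(n-1)(\frac23K\ell+\ell^{-1})$.

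\item[(B)] (Hamilton \cite{H3}; see \cite[Chapter 5]{MT}.) Let $(M_i,g_i(t),p_i)$, $t\le0$, be $\kappa$-noncollapsed flows whose curvatures are uniformly bounded on $B(p_i,A_i;g_i(0))\times(-\infty,0]$, where $A_i\to\infty$. Then a subsequence converges smoothly to a complete ancient flow.

\item[(C)] (Hamilton \cite[Section 8]{H2}.) If $\Rm\ge0$, then every time before the final one is the left endpoint of an open interval on which $\ker\Rm$ is invariant under parallel transport.

\item[(D)] (Ni \cite{Ni}, based on \cite{BW}; for surfaces see also \cite[Section 26]{H4}.) A $\kappa$-noncollapsed ancient flow on a closed manifold with $\Rm>0$ and $|\Rm|\le C/|t|$ has constant sectional curvature.
\end{enumerate}

On a sphere the strict positivity in (D) is automatic.

\begin{lem}\label{round}
Let $h(t)$, $t\le0$, be a $\kappa$-noncollapsed Ricci flow on $\mathbb S^m$, $m\ge2$, with $\Rm\ge0$ and $|\Rm|\le C/|t|$. Then $h(t)$ is round.
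\end{lem}

\begin{proof}
Every metric on $\mathbb S^m$ has holonomy ${\rm SO}(m)$, by the classification of holonomy groups \cite[Chapter 10]{Be}. Indeed, $\mathbb S^m$ is not a product, a symmetric metric on it is round, and each other group in Berger's list would give a nonzero parallel, hence harmonic, form of degree strictly between $0$ and $m$. At the times given by (C), the image of $\Rm$ is the holonomy algebra by the Ambrose--Singer theorem, so $\Rm>0$. This condition is preserved by the flow, so it holds at all times, and (D) applies.
\end{proof}

When $n=3$ we also use the Kazdan--Warner identity \cite{KW,BE}: on a closed surface with Gauss curvature $K$, every conformal Killing field $\xi$ satisfies $\int\langle\nabla K,\xi\rangle=0$.

\section{Distance estimate along the gradient flow}

From now until the last proof of the paper, $(M,g,f)$ is a non-flat soliton as in Theorem \ref{main}, with $R+|X|^2=1$.

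\begin{lem}\label{proper}
$f$ attains its minimum, and $f\to\infty$ at infinity.
\end{lem}

\begin{proof}
Choose $p$ with $R(p)>0$. By (\ref{id1}), $R(\phi_t(p))$ is nondecreasing in $t$, so by (\ref{decay}) the orbit stays in a compact set for $t\ge0$. Along it $f$ decreases at the rate $|X|^2$, so it accumulates at a zero of $X$. Since $f$ is convex, its minimum set is $\{X=0\}=\{R=1\}$, which is nonempty and compact. A convex function with such a minimum set grows at least linearly.
\end{proof}

We normalize $\min f=0$ and write $\Sigma_r=\{f=r\}$. As $|X|\le1$, (\ref{decay}) gives
\begin{align}\label{rm-f}
|\Rm|\le \frac{C}{1+f}.
\end{align}
Fix $r_0\ge2$ such that $|X|^2\ge\frac12$ on $\{f\ge r_0\}$, and put $x_s=\phi_{-s}(x)$. Then
\begin{align}\label{escape}
f(x_s)\ge f(x)+\frac s2,\qquad\text{if } f(x)\ge r_0\text{ and }s\ge0.
\end{align}
We use the same notation on the universal cover $\widetilde M$.

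\begin{prop}\label{dist}
There is a constant $C_0$ such that, for any two points $x,y$ of $M$ or of $\widetilde M$ with $f(x)=f(y)=r_0$,
$$d(x_s,y_s)\le d(x,y)+C_0\sqrt s,\qquad\forall~s\ge0.$$
\end{prop}

\begin{proof}
On the balls of radius $\sqrt s$ about $x_s$ and $y_s$ we have $f\ge r_0+\frac s2-\sqrt s\ge\frac s4$, and so $|\Rm|\le C/s$. Since $d(x_s,y_s)=d_{g(-s)}(x,y)$, (A) with $\ell=\sqrt s$ gives $\frac{d}{ds}d(x_s,y_s)\le C/\sqrt s$. Now integrate.
\end{proof}

\begin{cor}\label{diam}
For $r\ge r_0$, any two points of $\Sigma_r$ are at distance at most $C\sqrt r$ in $M$.
\end{cor}

\begin{proof}
Write the points as $x_s$ and $y_{s'}$ with $x,y\in\Sigma_{r_0}$ and $0\le s,s'\le2r$. We have $r-r_0=s-\int_0^sR(x_\sigma)\,d\sigma$, so $s=r+O(\log r)$ by (\ref{rm-f}) and (\ref{escape}). The same holds for $s'$. Thus $d(x_s,y_{s'})\le d(x_s,y_s)+|s-s'|\le C\sqrt r$.
\end{proof}

The second consequence uses a classical counting argument (cf. \cite{An}).

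\begin{cor}\label{ric-pos}
$\Ric>0$. Hence $f$ has a unique critical point $p_0$, the manifold $M$ is contractible, and $\Sigma_r$ is diffeomorphic to $\mathbb S^{n-1}$ for all $r>0$.
\end{cor}

\begin{proof}
Let $\tilde x\in\widetilde M$ lie over $x\in\Sigma_{r_0}$, and let $F$ be a finite set of deck transformations. By Proposition \ref{dist}, $d(\tilde x_s,\gamma\tilde x_s)\le2C_0\sqrt s$ for all $\gamma\in F$ once $s$ is large. Then each point of $B(x_s,\sqrt s)$ has at least $|F|$ preimages in $B(\tilde x_s,(2C_0+1)\sqrt s)$. The first ball has volume at least $cs^{n/2}$ by noncollapsing, since $|\Rm|\le C/s$ on it. The second has volume at most $Cs^{n/2}$ by Bishop's inequality. The constants do not depend on $F$, so $\pi_1(M)$ is finite.

It follows that $R\to0$ at infinity on $\widetilde M$ as well, and therefore $\widetilde M$ has no Euclidean factor. On the other hand, $\ker\Ric=\{v:v\wedge TM\subset\ker\Rm\}$ is parallel by (C). If it were nonzero, de Rham's theorem would produce such a factor. Thus ${\rm Hess}\,f=\Ric>0$, and the remaining statements follow from the Morse lemma and the gradient flow.
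\end{proof}

\section{Proof of Theorem \ref{asym} (i)}

Let $g_i(t)=r_i^{-1}g(r_it)$ for $t\le0$. By (\ref{rm-f}) and (\ref{escape}),
$$|\Rm_{g_i(t)}|\le\frac{C}{1+|t|}\qquad\text{on }\{f\ge r_i/2\}\supset B(p_i,\sqrt{r_i}/2;g_i(0)).$$
By (B), a subsequence converges to a $\kappa$-noncollapsed flow $(M_\infty,g_\infty(t))$ with $\Rm\ge0$ and the same curvature bound.

The function $z_i=(f-r_i)/\sqrt{r_i}$ vanishes at $p_i$, and its $g_i(0)$-gradient is $Z_i=\sqrt{r_i}X$. With respect to $g_i(t)$,
$$|Z_i|^2=1-r_i^{-1}R_{g_i(t)},\qquad\nabla Z_i=r_i^{-1/2}\Ric_{g_i(t)}.$$
So along a subsequence $z_i\to z$ and $Z_i\to Z$ smoothly, where $Z$ is a parallel unit field for every $g_\infty(t)$. In particular $\Ric(Z)=0$, so $g_\infty(t)(Z,\cdot)=dz$ for all $t$. Hence
$$M_\infty=\mathbb R\times N,\qquad g_\infty(t)=dz^2+h(t),\qquad N=\{z=0\}.$$
By the implicit function theorem, each point of $N$ is a limit of points of $\Sigma_{r_i}=\{z_i=0\}$. Corollary \ref{diam} now shows that $N$ is compact and that, for large $i$, the whole of $\Sigma_{r_i}$ is a graph over $N$ converging smoothly to $N$. Thus $N$ is diffeomorphic to $\mathbb S^{n-1}$ by Corollary \ref{ric-pos}. The flow $h(t)$ is $\frac\kappa2$-noncollapsed, so it is round by Lemma \ref{round}.

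We find its radius as in \cite[Section 2]{Br2}. Since the sequence $p_i$ was arbitrary, $\Delta R/R^2\to0$ and $|\Ric|^2/R^2\to\frac1{n-1}$ at infinity. By (\ref{id1}) and (\ref{ric-eq}),
\begin{align}\label{radial}
X\Big(\frac1R\Big)=\frac{2\Ric(X,X)}{R^2}=\frac{\Delta R+2|\Ric|^2}{R^2}\to\frac{2}{n-1}.
\end{align}
As $Xf\to1$, integration along the flow lines gives $fR\to\frac{n-1}2$. Therefore $h(0)=2(n-2)g_{\mathbb S^{n-1}(1)}$, and (i) is proved. \qed

\section{Proof of Theorem \ref{asym} (ii)}

In this section we write $r=f$. The symbols $O$ and $o$ refer to $r\to\infty$, and we enlarge $r_0$ when necessary. By part (i), $\nabla^k\Rm=O(r^{-1-k/2})$ and
\begin{align}\label{cyl}
R_{ijkl}=\frac{P_{ik}P_{jl}-P_{il}P_{jk}}{2(n-2)r}+o(r^{-1}),
\end{align}
where $P$ is the orthogonal projection onto $T\Sigma_r$. For the terms in (\ref{split}) this means
\begin{align}\label{sizes}
a=\frac{1+o(1)}{2r},\qquad b=O(r^{-1}),\qquad\nabla b=O(r^{-3/2}),\qquad E=o(r^{-1}).
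\end{align}
Let $\bn$ denote the gradient and the connection of $\Sigma_r$, and put
$$Y=E(X),\qquad T=E|_{T\Sigma_r},\qquad\eta=|\nabla E|+r^{-1}|E|.$$
Then $Y$ is the tangential part of $\Ric(X)$, so that $\bn R=-2Y$. Moreover $T$ is trace-free and $|E|^2=|T|^2+2|Y|^2/|X|^2$.

We begin with a quantitative form of Schur's lemma.

\begin{lem}\label{schur}
We have $\langle\Rm(X\otimes X),E\rangle=O(\eta|E|)$ and
\begin{align}\label{schur-eq}
\bn a=-Y+O(\eta),\qquad\bn b=Y+O(\eta),\qquad(n-3)Y=O(\eta).
\end{align}
\end{lem}

\begin{proof}
Contract (\ref{id2}) with $X_k$ and insert (\ref{split}). This gives
\begin{align*}
\Rm(X\otimes X)={}&(\nabla a+|X|^2\nabla b)\otimes X-(Xa)\,g-(Xb)\,X\otimes X\\
&+b\big(|X|^2\Ric-X\otimes\Ric(X)\big)+O(|\nabla E|).
\end{align*}
Modulo the span of $g$ and $X\otimes X$, the right side is $(\bn a+|X|^2\bn b)\otimes X+O(\eta)$. The left side is symmetric, so
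$$\bn a+|X|^2\bn b=O(\eta).$$
The first assertion follows, because $E$ is orthogonal to $g$ and $X\otimes X$.

The tangential part of ${\rm div}\,\Ric=\frac12\nabla R$ is $\bn a+bY+O(|\nabla E|)=-Y$. This gives the formula for $\bn a$, and hence the one for $\bn b$. Finally, differentiating $R=na+b|X|^2$ along $\Sigma_r$ gives $-2Y=-nY+Y+O(\eta)$.
\end{proof}

Next we derive the differential inequality for $E$.

\begin{lem}\label{bochner}
We have
$$\frac12\Delta_f|E|^2\ge(1-o(1))|\nabla E|^2-\Big(\frac{n-3}{n-2}+o(1)\Big)\frac{|E|^2}{r}-\frac{4|Y|^2}{r}.$$
\end{lem}

\begin{proof}
By (\ref{id1}), $\Delta_f(X\otimes X)=2\Ric^2$. Apply $\Delta_f$ to (\ref{split}) and take the inner product with $E$. The terms containing $\Delta_fa$ and $\Delta_fb$ drop out, and (\ref{ric-eq}) leaves
$$\langle\Delta_fE,E\rangle=-2\langle\Rm(\Ric),E\rangle-4\Ric(\nabla b,Y)-2b\langle\Ric^2,E\rangle.$$
Let $\simeq$ denote equality up to $o(1)(|\nabla E|^2+r^{-1}|E|^2)$. We have $r^{-1}\eta|E|\simeq0$, since $r^{-1}|\nabla E||E|\le r^{-1/2}(|\nabla E|^2+r^{-1}|E|^2)$. By (\ref{cyl}), (\ref{sizes}) and Lemma \ref{schur},
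\begin{align*}
\langle\Rm(\Ric),E\rangle&=a|E|^2+b\langle\Rm(X\otimes X),E\rangle+\langle\Rm(E),E\rangle\\
&\simeq\frac{|E|^2}{2r}-\frac{|E|^2-2|Y|^2}{2(n-2)r},\\
\Ric(\nabla b,Y)&=a\langle\bn b,Y\rangle+E(\nabla b,Y)\simeq\frac{|Y|^2}{2r}.
\end{align*}
The square of $ag+bX\otimes X$ is orthogonal to $E$, so $b\langle\Ric^2,E\rangle=O(r^{-2}|E|^2)\simeq0$. Altogether,
$$\langle\Delta_fE,E\rangle\simeq-\frac{n-3}{n-2}\,\frac{|E|^2}{r}-\Big(2+\frac2{n-2}\Big)\frac{|Y|^2}{r}.$$
Adding $|\nabla E|^2$ proves the lemma.
\end{proof}

The term involving $Y$ can be absorbed by the gradient term. For $n\ge4$ this is immediate. For $n=3$ we use the Kazdan--Warner identity to exclude the lowest eigenspace, an idea taken from \cite{St} and \cite{Br1}. Let $\|\cdot\|$ be the norm of $L^2(\Sigma_r)$.

\begin{lem}\label{absorb}
We have $r^{-1}\|Y\|^2\le(\frac15+o(1))\|\nabla E\|^2+o(r^{-1})\|E\|^2$.
\end{lem}

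\begin{proof}
If $n\ge4$, then $Y=O(\eta)$ by (\ref{schur-eq}), which is stronger than the claim. Let $n=3$. By the Gauss equation, the curvature of $\Sigma_r$ is
$$K=2a-\frac R2+\frac{a^2-\frac12|T|^2}{|X|^2},$$
so $\bn K=-Y+O(\eta)$ by (\ref{schur-eq}). Let $\Pi$ be the $L^2$-projection onto the conformal Killing fields of $\Sigma_r$. The Kazdan--Warner identity says that $\Pi\bn K=0$. Hence $\|\Pi Y\|\le C\|\eta\|$.

On the unit $2$-sphere the rough Laplacian on vector fields has eigenvalues $k(k+1)-1$, $k\ge1$, and its first eigenspace consists of the conformal Killing fields. So $\bn^*\bn+4\Pi\ge5$ there. For every metric on $\mathbb S^2$ the conformal Killing fields form the $6$-dimensional kernel of an elliptic operator, so $\Pi$ depends continuously on the metric. Since $(\Sigma_r,g/2r)$ converges to the unit sphere,
$$\frac{5-o(1)}{2r}\|Y\|^2\le\|\bn Y\|^2+\frac2r\|\Pi Y\|^2\le\|\bn Y\|^2+\frac Cr\|\eta\|^2.$$
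Finally, $\nabla_vY=(\nabla_vE)(X)+E(\Ric(v))$, and each mixed component of the symmetric tensor $\nabla_vE$ occurs twice in its squared norm. Thus $\sqrt2\,|\bn Y|\le|\nabla E|+Cr^{-1}|E|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym} (ii)]
Put
$$I(r)=\int_{\Sigma_r}|E|^2|X|,\qquad J(r)=\int_{\Sigma_r}\frac{\langle\nabla|E|^2,X\rangle}{|X|}.$$
These are the fluxes of $|E|^2X$ and $\nabla|E|^2$ through $\Sigma_r$. The flux of a vector field $V$ has $r$-derivative $\int_{\Sigma_r}|X|^{-1}{\rm div}\,V$. Fix $\beta$ with $\frac{2(n-3)}{n-2}<\beta<2$. Since ${\rm div}\,X=R$, Lemmas \ref{bochner} and \ref{absorb} give, for $r\ge r_0$,
\begin{align}\label{ode}
I'=J+\Big(\frac{n-1}2+o(1)\Big)\frac Ir,\qquad J'+J=\int_{\Sigma_r}\frac{\Delta_f|E|^2}{|X|}\ge-\beta\frac Ir.
\end{align}
By part (i) and (\ref{sizes}), $I=o(r^\gamma)$ with $\gamma=\frac{n-1}2-2\ge-1$.

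Fix $\alpha\ge1$. For $\varepsilon>0$ let $w=r^{-\alpha}+\varepsilon r^\gamma$, so that $w'\le\gamma w/r$. The ratio $I/w$ tends to zero, so it attains its maximum $\theta$ on $[r_0,\infty)$ at some point $r$. We claim that $\theta$ is bounded independently of $\varepsilon$. If $r>r_0$, then $I=\theta w$ and $I'=\theta w'$ at $r$, and the first relation in (\ref{ode}) gives
$$J(r)\le-(2-o(1))\,\theta\,\frac{w(r)}r.$$
Integrating the second relation and using $I\le\theta w$, we get
$$J(r)\ge-Ce^{-r}-\beta\theta\int_{r_0}^re^{s-r}\frac{w(s)}s\,ds=-Ce^{-r}-(\beta+o(1))\,\theta\,\frac{w(r)}r.$$
Both $o(1)$ terms are uniform in $\varepsilon$. As $\beta<2$, there is an $r_1>r_0$, independent of $\varepsilon$, such that $\theta\le Cr^{\alpha+1}e^{-r}$ if $r\ge r_1$. If $r\le r_1$, then $\theta\le\max_{s\in[r_0,r_1]}s^\alpha I(s)$. This proves the claim. Letting $\varepsilon\to0$, we obtain $I=O(r^{-\alpha})$ for every $\alpha$.

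The injectivity radius of $M$ is bounded below, and all derivatives of $\Rm$, $X$ and $E$ are bounded on $\{f\ge r_0\}$. Interpolation on unit balls therefore gives, for $x\in\Sigma_r$,
$$|\nabla^kE|(x)\le C_k\|E\|_{L^2(B(x,1))}^{1/2}\le C_k\Big(2\int_{r-1}^{r+1}I(s)\,ds\Big)^{1/4},$$
and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the next three lemmas the soliton is as in Theorem \ref{asym}. We call a tensor \emph{rapidly decreasing} if it and all its derivatives are $O(r^{-\alpha})$ for every $\alpha$. When the derivatives are bounded, it suffices by interpolation to check this for the tensor itself.

\begin{lem}\label{approx}
There are $\frac{n(n-1)}2$ vector fields $U$ on $M$ with
$$|\Lie_Ug|+|\Delta_fU|=O(r^{-4}),$$
no nontrivial linear combination of which tends to zero at infinity.
\end{lem}

\begin{proof}
Identify $\{f\ge r_0\}$ with $[r_0,\infty)\times\Sigma$, where $\Sigma=\Sigma_{r_0}$, by the flow of $\partial_r=X/|X|^2$. Then
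$$g=\frac{dr^2}{1-R}+g_r,\qquad\partial_rg_r=c\,g_r+\frac{2T}{|X|^2},\qquad c=\frac{2a}{|X|^2}=\frac{1+o(1)}r.$$
Fix $q\in\Sigma$ and let $\bar c(r)=c(r,q)$. By (\ref{schur-eq}) and Theorem \ref{asym}, $\bn c$ is rapidly decreasing and $(\Sigma,g_r)$ has diameter $O(\sqrt r)$. So $c-\bar c$ is rapidly decreasing.

Put $\psi=\exp\int_{r_0}^r\bar c$ and $k_r=g_r/\psi$. Then $1\le\psi\le Cr^2$, and $\psi\,\partial_rk_r$ is the restriction to $\Sigma_r$ of the rapidly decreasing tensor $(c-\bar c)g+2E/|X|^2$. The second fundamental forms of the $\Sigma_r$ are bounded together with their derivatives. Hence $\partial_rk_r$ and all its covariant derivatives, measured with $k_r$, are $O(r^{-\alpha})$ for every $\alpha$. Integrating in $r$ (as in \cite[Sections 14 and 17]{H1}), we find a smooth metric $k_\infty$ on $\Sigma$ with $k_r-k_\infty=O(r^{-\alpha})$ in every $C^j(\Sigma)$. By Theorem \ref{asym} (i), $k_\infty$ is round.

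Let $U$ run through a basis of the Killing fields of $k_\infty$, extended independently of $r$ and then smoothly to $M$. As $\psi\ge1$, no nontrivial combination tends to zero. For $r\ge r_0$,
$$\Lie_Ug=\frac{UR}{(1-R)^2}\,dr^2+\psi\,\Lie_U(k_r-k_\infty),\qquad[X,U]=(UR)\,\partial_r,$$
and $UR=-2\langle Y,U\rangle$. In product coordinates, $g$, $g^{-1}$ and the Christoffel symbols grow at most polynomially. So $\Lie_Ug$, $\nabla\Lie_Ug$ and $[X,U]$ are $O(r^{-\alpha})$ for every $\alpha$. The same is then true of
\[
\Delta_fU={\rm div}(\Lie_Ug)-\tfrac12\nabla{\rm tr}(\Lie_Ug)+[X,U].\qedhere
\]
\end{proof}

\begin{lem}\label{solve}
For any smooth vector field $Q=O(r^{-4})$ on $M$, there is a vector field $W$ with $\Delta_fW=Q$ and $|W|+|\nabla W|=O(r^{-3})$.
\end{lem}

\begin{proof}
Let $u=(f+8)^{-3}$. By (\ref{id1}),
$$\Delta_fu=-3(f+8)^{-4}+12|X|^2(f+8)^{-5}\le-\tfrac32(f+8)^{-4},$$
so $\Delta_f(Au)<-|Q|$ on $M$ for some constant $A>0$. With Dirichlet conditions on $\{f\le j\}$, the operator $\Delta_f$ is negative definite in $L^2(e^f)$. So we can solve $\Delta_fW_j=Q$ there with $W_j=0$ on $\Sigma_j$. Where $W_j\ne0$, Kato's inequality gives $\Delta_f|W_j|\ge-|Q|$. Thus $|W_j|-Au$ has no positive maximum, and $|W_j|\le Au$. Interior elliptic estimates on unit balls give a subsequential limit $W$ with the required bounds.
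\end{proof}

\begin{lem}\label{vanish}
If a symmetric tensor $h=O(r^{-3})$ satisfies $\Delta_fh=-2\Rm(h)$ on $M$, then $h=0$.
\end{lem}

\begin{proof}
The eigenvalues of $\Ric-E$ are $a\sim\frac1{2r}$ and, by (\ref{radial}), $\Ric(X,X)/|X|^2\sim\frac{n-1}{4r^2}$. Since $E=O(r^{-3})$, we have $\Ric\ge C^{-1}r^{-2}g$ near infinity. So the quotient $h(v,v)/\Ric(v,v)$, $v\neq0$, tends to zero uniformly at infinity.

Suppose that its supremum $\theta$ is positive. Then $S=\theta\,\Ric-h$ is nonnegative, has a null vector at some point, and is positive definite near infinity. As the sectional curvature is nonnegative, $\Delta_fS=-2\Rm(S)\le0$. Extending an eigenvector by radial parallel transport, we see that the least eigenvalue $\lambda$ of $S$ satisfies $\Delta_f\lambda\le0$ in the barrier sense. The strong maximum principle \cite{Ca} gives $\lambda\equiv0$, a contradiction. Hence $h\le0$, and likewise $-h\le0$.
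\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is flat, noncollapsing gives Euclidean volume growth, so $M=\mathbb R^n$. Suppose that $M$ is not flat. We claim that it has $\frac{n(n-1)}2$ linearly independent Killing fields.

If $n=2$, then $\nabla X=\frac R2g$, and $X$ rotated by a right angle is a Killing field. If $n\ge3$, then for each $U$ in Lemma \ref{approx} we solve $\Delta_fW=\Delta_fU$ by Lemma \ref{solve} and put $V=U-W$. Then $\Delta_fV=0$ and $\Lie_Vg=O(r^{-3})$. By (\ref{lich}) and Lemma \ref{vanish}, $V$ is a Killing field. These fields are independent because each $W$ tends to zero. This proves the claim.

By Corollary \ref{ric-pos}, $p_0$ is the only point where $R=1$, so every Killing field vanishes there. The map $V\mapsto\nabla V(p_0)\in\mathfrak{so}(T_{p_0}M)$ is therefore injective on Killing fields, and by the claim it is onto. Hence every rotation of $T_{p_0}M$ is induced by an isometry. Since $M$ is noncompact, some geodesic from $p_0$ is a ray, and then all of them are. Thus $\exp_{p_0}$ is an ${\rm SO}(n)$-equivariant diffeomorphism, and $g=ds^2+\varphi(s)^2g_{\mathbb S^{n-1}(1)}$ in polar coordinates.
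\end{proof}

\subsection{Further remarks}

Once the conclusions of Lemma \ref{proper}, Corollary \ref{ric-pos} and Theorem \ref{asym} (i) are known, the only further curvature condition used in Sections 5 and 6 is nonnegative sectional curvature, and it enters only in Lemma \ref{vanish}. These two sections therefore also give a short proof of Brendle's rigidity theorem for positively curved, asymptotically cylindrical steady solitons \cite{Br1,Br2}, for all $n\ge3$ at once.

\end{document}
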